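\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\jj}{\operatorname{j}}

\title{Relations between leading terms,\\ seen from the inverse automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and V\'en\'ereau showed that the ideal $I$ of relations between the leading
terms of an automorphism of $K^n$ is stable under a nonzero locally nilpotent
derivation. We deduce this in a few lines from the fact that a nonzero $I$ contains
the leading term of a component of the inverse automorphism. The same element gives
their degree bound for principal $I$. We also recover their classification in
dimension three, with a congruence on degrees in place of the geometry of surfaces.
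All proofs are self-contained and hold for arbitrary positive weights.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero and put
$A=K[x_1,\dots,x_n]$. A choice of real weights $w_1,\dots,w_n>0$ for the variables
determines a positive weighted homogeneous (p.w.h.) degree $\deg_1$ on $A$. The
standard degree is the case $w_1=\dots=w_n=1$. The leading term $\overline P$ of a
polynomial $P\neq0$ is its homogeneous component of highest $\deg_1$.

Let $\Phi=(f_1,\dots,f_n)$ be a polynomial automorphism of $K^n$, with inverse
$(g_1,\dots,g_n)$. The weights $d_i=\deg_1(f_i)$ determine a second p.w.h.\ degree
$\deg_2$, whose leading terms are written $\widetilde P$.

\begin{df}
The {\em ideal of relations} $I$ is the kernel of the homomorphism $A\to A$,
$P\mapsto P(\overline{f_1},\dots,\overline{f_n})$. In particular it is prime.
\end{df}

A $K$-derivation of $A$ is locally nilpotent, or an {\em LND}, if every polynomial is
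killed by one of its powers. The two main theorems of Bonnet and V\'en\'ereau
\cite{BV} are the following.

\begin{thm}\label{first}
There is a nonzero LND $\partial$ of $A$ with $\partial(I)\subset I$, and with
$\partial(R)=0$ in case $I=(R)$. It can be chosen $\deg_2$-homogeneous.
\end{thm}

\begin{thm}\label{second}
If $I=(R)$, then $\deg_2(R)\leq\sum_i(d_i-w_i)+\max_i w_i$. For the standard degree
this reads $\deg_2(R)\leq d_1+\dots+d_n-n+1$.
\end{thm}

The proof of Theorem \ref{first} in \cite{BV} compares the degrees of $n$ Jacobian
derivations with those of their conjugates under $\Phi$, shows by contradiction that
one of them satisfies a certain inequality, and derives from this inequality that its
leading term stabilizes $I$. Our proof, in section \ref{sfirst}, has none of these
steps. If $I\neq(0)$, then $I$ contains some $\widetilde{g_j}$. Being the leading term of a
coordinate, $\widetilde{g_j}$ is killed by a nonzero LND $D$, and the LND
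$\widetilde{g_j}D$ sends the whole ring into $I$.

The ingredients are known; what we contribute is their combination. That $I$ contains
some $\widetilde{g_j}$ is observed, for the standard degree, in \cite[section 4]{BV},
where it serves only for the degree bound; compare \cite[section 4]{Ku3} for $n=2$.
Studying the leading terms of coordinates, and their factors, through additive group
actions is the method of Derksen, Hadas and Makar-Limanov \cite{DHM}, developed
further by Kuroda \cite{Ku2}.

For Theorem \ref{second} we claim no new idea. Section \ref{ssecond} is the argument
of \cite{BV}, which rests on V\'en\'ereau's ``parachute'' \cite{V} (see also
\cite{SU,Ku1}), reduced to a single computation with the same polynomial $g_j$.

The longest proof in \cite{BV} is that of the next result.

\begin{thm}\label{third}
Suppose that $n=3$, $d_1\leq d_2\leq d_3$ and $I=(R)$, and write $x,y,z$ for
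$x_1,x_2,x_3$. For a suitable $z'=z+h(x,y)$, with $h$ zero or $\deg_2$-homogeneous of
degree $d_3$, a nonzero scalar multiple of $R$ appears in the following list, where
$c\in K^*$:
\begin{align}
&0 && \label{t1}\\
&z' && \label{t2}\\
&x^{e_1}+cy^{e_2} && \gcd(e_1,e_2)=1 \label{t3}\\
&(y+ax^e)z'+cx^k && a\in K,\ e\geq1,\ k\geq2 \label{t4}\\
&x^kz'+P(x,y) && k\geq1,\ P\ \text{$\deg_2$-homogeneous} \label{t5}\\
&z'^2+cy^3 && \label{t6}\\
&z'^2+cxy^2 && \label{t7}\\
&z'^2+cx^r && r\geq3\ \text{odd} \label{t8}\\
&z'^2+cx^ry && r\geq1 \label{t9}\\
&z'^2+ax^e+by^2 && ab\neq0,\ e\geq3\ \text{odd} \label{t10}\\
&z'^2+(ax^e+by)x^r && ab\neq0,\ e\geq1,\ r\geq1 \label{t11}\\
&z'^2+(a_1x^e+b_1y)(a_2x^e+b_2y) && a_1b_2\neq a_2b_1,\ e\geq1 \label{t12}\\
&z'^2+(a_1x+b_1y)(a_2x+b_2y)^2 && (a_i,b_i)\neq(0,0)\ \text{for}\ i=1,2 \label{t13}\\
&z'^2+(ax^e+by)^2x && ab\neq0,\ e\geq2. \label{t14}
\end{align}
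\end{thm}

The difficulty is to exclude the Du Val equations of types D and E. In \cite{BV} this
is done by showing that the surfaces they define carry no nonzero LND. That requires
results of Kaliman and Zaidenberg \cite{KZ}, of Makar-Limanov, of Daigle and of
Vasconcelos, a genus computation, and the lifting of derivations to a double cover. A
route through quotient singularities \cite{FZ} is also indicated there. In section
\ref{sduval} we stay in the polynomial ring and use only one short lemma on weights. In
section \ref{sthird} the list is then obtained by sorting on the degrees in $z$ and $y$.

Theorems \ref{second} and \ref{third} are stated in \cite{BV} for the standard degree;
other weights cost nothing here. References are given for attribution only, and no
proof below depends on them.

\section{Some elementary facts}

Let $D$ be an LND of $A$. For $P\neq0$, let $\delta(P)$ be the largest $k$ such that
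$D^kP\neq0$. Clearly $\delta(P+Q)\leq\max\{\delta(P),\delta(Q)\}$, with equality when
$\delta(P)\neq\delta(Q)$. If $\delta(P)=a$ and $\delta(Q)=b$, the Leibniz rule gives
$D^{a+b}(PQ)=\binom{a+b}{a}D^aP\cdot D^bQ$, a nonzero element of $\ker D$. Thus
\begin{equation}\label{add}
\delta(PQ)=\delta(P)+\delta(Q).
\end{equation}
In particular, {\em every factor of a nonzero element of $\ker D$ lies in $\ker D$}.

Next, expanding each monomial of a polynomial $P\neq0$ shows that
$\deg_1(P\circ\Phi)\leq\deg_2(P)$, and that the component of $P\circ\Phi$ of degree
$\deg_2(P)$ is $\widetilde P(\overline{f_1},\dots,\overline{f_n})$. Hence
\begin{equation}\label{lead}
\widetilde P\notin I\quad\Longrightarrow\quad
\overline{P\circ\Phi}=\widetilde P(\overline{f_1},\dots,\overline{f_n})
\quad\text{and}\quad\deg_1(P\circ\Phi)=\deg_2(P).
\end{equation}

\begin{lem}\label{inverse}
If $I\neq(0)$, then $\widetilde{g_j}\in I$ for some $j$.
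\end{lem}

\begin{proof}
Otherwise \eqref{lead} and $g_j\circ\Phi=x_j$ give
$x_j=\widetilde{g_j}(\overline{f_1},\dots,\overline{f_n})$ for all $j$. The $n$
polynomials $\overline{f_i}$ then generate $A$, so they are algebraically independent
and $I=(0)$.
\end{proof}

\section{Proof of the first Theorem}\label{sfirst}

If $I=(0)$, take $\partial=\partial/\partial x_1$. Otherwise $n\geq2$, and Lemma
\ref{inverse} provides $g=g_j$ with $\widetilde g\in I$. Choose $l\neq j$ and let
$\Delta$ be the partial derivative $\partial/\partial g_l$ of $A=K[g_1,\dots,g_n]$. It
is a nonzero LND which kills $g$.

Write $\Delta$ as a finite sum of $\deg_2$-homogeneous derivations, and let $D\neq0$ be
the component of highest degree, say $e$. For $P\neq0$, the component of $\Delta^kP$ of
degree $\deg_2(P)+ke$ is $D^k\widetilde P$. So $\Delta^kP=0$ implies
$D^k\widetilde P=0$. Therefore $D$ is an LND and $D\widetilde g=0$. Put
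$$\partial=\widetilde g\,D.$$
This derivation is nonzero and homogeneous. It is locally nilpotent because
$\partial^k=\widetilde g^{\,k}D^k$, and
$$\partial(I)\subset\partial(A)\subset\widetilde gA\subset I.$$
If $I=(R)$, then $R$ is a factor of $\widetilde g\in\ker D$, so $\partial(R)=0$ by
\eqref{add}. \qed

\begin{rem}
Our $\partial$ induces zero on $A/I$ when $I\neq(0)$, as the statement in \cite{BV}
allows. If $I=(R)\neq(0)$, dividing $\partial$ by the largest power of $R$ that divides
all the $\partial(x_i)$ gives an LND which kills $R$ and is nonzero on $A/I$.
\end{rem}

\section{On the bound for the degree}\label{ssecond}

We prove Theorem \ref{second}. We may assume $R\neq0$, so that $R$ is irreducible. Put
$\nabla=\sum_i(d_i-w_i)$, and fix $i$ such that $\partial_i=\partial/\partial x_i$ does
not kill $R$. With $g=g_j$ as in Lemma \ref{inverse}, write $\widetilde g=R^kS$, where
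$k\geq1$ and $R\nmid S$. Set $H_l=(\partial_i^lg)\circ\Phi$. We estimate $\deg_1(H_k)$ from
both sides.

Since $R$ divides neither $\partial_iR$ nor $S$, we have
$$\partial_i^k\widetilde g\equiv k!\,(\partial_iR)^kS\not\equiv0\pmod R.$$
So $\partial_i^k\widetilde g$ is the $\deg_2$-leading term of $\partial_i^kg$ and lies
outside $I$. By \eqref{lead},
$$\deg_1(H_k)=\deg_2(g)-kd_i\geq k(\deg_2(R)-d_i).$$
On the other hand, with $\jj$ the Jacobian determinant, the chain rule gives
$$\jj(f_1,\dots,f_{i-1},H_l,f_{i+1},\dots,f_n)=\jj(f_1,\dots,f_n)\,H_{l+1},$$
and $\jj(f_1,\dots,f_n)\in K^*$. Expanding the determinant on the left, we get
$\deg_1(H_{l+1})\leq\deg_1(H_l)+\nabla-d_i$. As $H_0=x_j$, it follows that
$$\deg_1(H_k)\leq w_j+k(\nabla-d_i).$$
Together the two estimates give $\deg_2(R)\leq\nabla+w_j/k\leq\nabla+w_j$. \qed

\section{A few polynomials killed by no homogeneous LND}\label{sduval}

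Give $x,y,z$ positive integer weights and let $p$ be a prime. Call a variable
{\em $p$-isolated} if $p$ divides the other two weights but not its own, and
{\em isolated} if this holds for some $p$. The principle behind the next lemma is known
from work of Freudenburg and Moser-Jauslin \cite{FM} and from their paper with Daigle
\cite{DFM}.

\begin{lem}\label{isolated}
Let $D$ be a homogeneous LND of $K[x,y,z]$, and $u$ a $p$-isolated variable with
$Du\neq0$. Then $\delta(u)=1$, and $p\mid\delta(P)$ for every homogeneous $P\neq0$ whose
degree is divisible by $p$. Consequently, at most one isolated variable lies outside
$\ker D$.
\end{lem}

\begin{proof}
Let $e$ be the degree of $D$. By \eqref{add}, a homogeneous $F\neq0$ with
$\delta(F)<\delta(u)$ is not divisible by $u$. It thus contains a monomial in the other
two variables, and $p\mid\deg F$.

Taking $F=Du$ gives $p\mid\deg u+e$, so $p\nmid e$. Then $p\nmid\deg u+2e$, which forces
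$D^2u=0$. Taking $F=D^{\delta(P)}P$ gives $p\mid\deg P+\delta(P)e$, so $p\mid\delta(P)$.
A second isolated variable $v$ with $Dv\neq0$ would satisfy both $\delta(v)=1$ and
$p\mid\delta(v)$.
\end{proof}

\begin{prop}\label{duval}
Let $R$ be one of the polynomials below, and give $K[x,y,z]$ a p.w.h.\ degree for which
$R$ is homogeneous. Then the only homogeneous LND $D$ with $DR=0$ is $D=0$.
$$
\begin{array}{lll}
{\rm D}_{m+2}: & z^2+xy^2+x^{m+1},\ m\geq2\qquad & (2,m,m+1)\\
{\rm E}_6: & z^2+y^3+x^4 & (3,4,6)\\
{\rm E}_7: & z^2+y^3+x^3y & (4,6,9)\\
{\rm E}_8: & z^2+y^3+x^5 & (6,10,15)
\end{array}
$$
\end{prop}

\begin{proof}
The weights of $x,y,z$ are proportional to those in the last column, so we may take them
equal to these. It is enough to find two variables in $\ker D$, since the third one, $u$,
then satisfies $0=DR=(\partial R/\partial u)Du$. Let $\iota^2=-1$. We use \eqref{add} and
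Lemma \ref{isolated} throughout.

\smallskip\noindent\underline{${\rm E}_8$.} All three variables are isolated, so two of
them lie in $\ker D$.

\smallskip\noindent\underline{${\rm E}_7$.} Here $x$ and $z$ are isolated, and
$y(y^2+x^3)=R-z^2$. If $Dz\neq0$, then $\delta(z)=1$ and $\delta(x)=0$, whence
$3\delta(y)=2$, which is absurd. So $Dz=0$, and then $Dy=0$.

\smallskip\noindent\underline{${\rm E}_6$.} Here $x$ and $y$ are isolated, and
$(z-\iota x^2)(z+\iota x^2)=R-y^3$. If $Dy\neq0$, then $\delta(y)=1$ and $\delta(x)=0$,
whence $2\delta(z)=3$, which is absurd. So $Dy=0$. Then $D$ kills both factors, hence $z$.

\smallskip\noindent\underline{${\rm D}_{m+2}$ with $m=2k$.} Here $z$ is $2$-isolated, and
$x(y-\iota x^k)(y+\iota x^k)=R-z^2$. The values of $\delta$ on the three factors are all
zero if $Dz=0$, and are even with sum $2$ otherwise. So two of the factors lie in
$\ker D$, and hence so do $x$ and $y$.

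\smallskip\noindent\underline{${\rm D}_{m+2}$ with $m=2k-1$, $k\geq2$.} Here $y$ is
$2$-isolated. Put $P=z-\iota x^k$ and $P'=z+\iota x^k$, choosing $\iota$ so that
$\delta(P)\leq\delta(P')$. From $PP'=R-xy^2$ and $P'-P=2\iota x^k$ we get
$$\delta(P)+\delta(P')=\delta(x)+2\delta(y)\qquad\text{and}\qquad 2\delta(x)\leq\delta(P').$$
Suppose $\delta(P)>0$. Either $\delta(y)=0$, or $\delta(y)=1$ and $\delta(P)$ is even; in
both cases $\delta(P)\geq2\delta(y)$. Thus $2\delta(x)\leq\delta(P')\leq\delta(x)$, so
$\delta(P')=0<\delta(P)$, a contradiction. Hence $DP=0$, and $D$ kills
$R-P^2=x(y^2+2\iota x^{k-1}P)$. It therefore kills $x$ and $z=P+\iota x^k$.
\end{proof}

\section{Proof of the third Theorem}\label{sthird}

The case $R=0$ is \eqref{t1}. (For the standard degree it occurs exactly when $\Phi$ is
affine, since \eqref{lead} then gives $\deg_2(g_j)=1$ for all $j$, and the converse is
clear.) Assume $R\neq0$. From now on homogeneity refers to $\deg_2$.

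The polynomial $R$ is irreducible, and it is homogeneous since it divides some
$\widetilde{g_j}$. By Theorem \ref{first} and Proposition \ref{duval}, no
degree-preserving change of variables turns $R$ into one of the polynomials
${\rm D}_{m+2}$, ${\rm E}_6$, ${\rm E}_7$, ${\rm E}_8$. The same holds for these
trinomials with arbitrary nonzero coefficients, as we may rescale the variables.

Theorem \ref{second} gives
\begin{equation}\label{bound}
\deg_2(R)<d_1+d_2+d_3.
\end{equation}
So no monomial of $R$ is a multiple of $z^2$ other than $z^2$ itself, and there are three
cases. We work up to a nonzero scalar factor.

\subsection{The case $\deg_z(R)=0$}

Neither $x$ nor $y$ belongs to $I$, so neither divides $R$. Thus $R$ contains a power of
$x$ and a power of $y$. By homogeneity it is a binary form in $x^{e_1}$ and $y^{e_2}$,
where $d_2/d_1=e_1/e_2$ in lowest terms. As $R$ is irreducible, this form is linear, which
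is \eqref{t3}.

\subsection{The case $\deg_z(R)=1$}

Write $R=Uz+V$ with $U,V\in K[x,y]$. By \eqref{bound}, $\deg_2(U)<d_1+d_2$, so $U$ is $1$,
$x^k$ or $y+ax^e$, with $k,e\geq1$. The first two give \eqref{t2} and \eqref{t5}. In the
third, division by $U$ with respect to $y$ gives $V=Uh+cx^k$, with $h$ zero or homogeneous
of degree $d_3$. Here $c\neq0$ by irreducibility, and $kd_1=d_2+d_3\geq2d_1$. This is
\eqref{t4}.

\subsection{The case $\deg_z(R)=2$}

Completing the square, we get $R=z'^2+Q(x,y)$. As $R$ is irreducible, $Q$ is not a square;
in particular $Q\neq0$. By \eqref{bound}, $d_3<d_1+d_2$, so
\begin{equation}\label{window}
2d_2\leq\deg_2(Q)=2d_3<2d_1+2d_2.
\end{equation}
Hence no monomial of $Q$ is divisible by $x^2y^2$, $xy^3$ or $y^4$.

\medskip\noindent\underline{$\deg_y(Q)=0$.} Then $Q=cx^r$, where $r\geq2$ by
\eqref{window} and $r$ is odd. This is \eqref{t8}.

\medskip\noindent\underline{$\deg_y(Q)=1$.} Then $Q=(ax^e+by)x^r$ with $b\neq0$, $e\geq1$,
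and $r\geq1$ by \eqref{window}. This is \eqref{t9} or \eqref{t11}.

\medskip\noindent\underline{$\deg_y(Q)=2$.} Completing the square in $y$ gives
$$Q=x^\varepsilon(by'^2+ax^m),\qquad y'=y+\lambda x^e,\qquad\varepsilon\in\{0,1\},\quad b\neq0.$$
Here $ed_1=d_2$ if $\lambda\neq0$. If $a\neq0$, then $md_1=2d_2$, so $m\geq2$.

If $\varepsilon=0$, then $a\neq0$ because $Q$ is not a square. For odd $m$ we have
$\lambda=0$ and obtain \eqref{t10}. For even $m$, $Q$ factors as in \eqref{t12}.

If $\varepsilon=1$, then $a=0$ because ${\rm D}_{m+2}$ is excluded. We obtain \eqref{t7}
if $\lambda=0$, and otherwise \eqref{t13} or \eqref{t14} according as $e=1$ or $e\geq2$.

\medskip\noindent\underline{$\deg_y(Q)=3$.} Then $Q$ contains $y^3$, and \eqref{window}
gives $d_2<2d_1$.

If $d_1=d_2$, then $Q$ is a cubic form. Were its three linear factors pairwise
non-proportional, taking one of them as $x$ and completing the square in the product of
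the others would produce ${\rm D}_4$. So $Q$ has a repeated factor, which is \eqref{t13}.

If $d_1<d_2<2d_1$, any other monomial $x^iy^j$ of $Q$ satisfies $id_1=(3-j)d_2$, so
$3-j<i<2(3-j)$. It is thus $x^4$, $x^3y$ or $x^5$, and $d_2/d_1$ is respectively $4/3$,
$3/2$ or $5/3$. At most one of them can therefore occur, and it would produce
${\rm E}_6$, ${\rm E}_7$ or ${\rm E}_8$. Hence $Q=cy^3$, which is \eqref{t6}. \qed

\end{document}
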